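# Separation without snapping: a short proof of the separated Freiman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Hintum and Keevash base their theory of locality in sumsets on a version of Freiman's theorem with sharp dimension and two separation properties. We give a short proof of this theorem that keeps all of its parameter dependences. The inputs are the ordinary Freiman theorem, the Brunn–Minkowski inequality and Hermite's inequality. We also give short proofs, with some better bounds, of their 1%, 99% and 100% stability theorems.

## 1. Introduction

We write $\#S$ for cardinality and $|S|$ for inner Lebesgue measure. The set $A$ is always measurable, with $0<|A|<\infty$. We write $s\cdot S$ for the $s$-fold sumset, $sS$ for the dilate, and $S/j=\{x:jx\in S\}$. A set is *$S$-separated* if no difference of two distinct elements lies in $S$.

A *progression* of rank $r$, with generators $v_i$ and integer lengths $N_i\ge1$, is
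$$P=\Big\{\sum_{i=1}^r m_iv_i:\ m_i\in\mathbb Z,\ |m_i|\le N_i\Big\}.$$
It is *$\ell$-proper* if the sums with $|m_i|\le \ell N_i$ are distinct, and *$n$-full* if $2N_i+1\ge n$ for all $i$. Both conditions are vacuous in rank $0$.

The central result of van Hintum and Keevash is the following [HK, Theorem 2.2].

**Theorem 1.** *Let $k\ge1$, $d\ge0$, $\epsilon>0$, and let $\ell_0,\dots,\ell_d,n_1,\dots,n_d$ be positive integers. Suppose $A\subset\mathbb R^k$ satisfies $|A+A|\le(2^{k+d+1}-\epsilon)|A|$. Then $A\subset X+P+Q$, where $Q=-Q$ is a parallelotope and, for some $e\le d$:*

1. *$P=-P$ is an $\ell_e$-proper, $n_e$-full progression of rank $e$;*
2. *$\#X=O_{k,d}(\epsilon^{-1}n_{e+1}\cdots n_d)$;*
3. *$\#P\,|Q|=O_{k,d,\epsilon,\ell_e,\dots,\ell_d,n_{e+1},\dots,n_d}(|A|)$;*
4. *$\ell_e\cdot X$ is $\ell_ej\cdot((P+Q)/j)$-separated for all $1\le j\le\ell_e$;*
5. *$\ell_e\cdot P$ is $\ell_eQ$-separated.*

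In [HK] the bound in item 2 is an unspecified function of the same parameters.

### Previous work

For finite sets, the sharp bound on the rank is the Freiman–Bilu theorem [B], made quantitative by Green and Tao [GT]. The only proof of Theorem 1 that I know is the original one [HK, §§4–6]. The later paper [HKT] quotes the theorem from there. That proof has three stages.

- It transfers the Green–Tao theorem to $\mathbb R^k$. To preserve the rank, it must identify $k$ generators that account for the continuous directions.
- It separates $P$ from $Q$ by *merging*. Each step passes through convex progressions and a discrete John theorem.
- It separates $X$ by *snapping*, which perturbs $X$ to turn approximate additive relations into exact ones. This takes three lemmas, including a boosting argument, and two hierarchies of parameters.

### What is new

We treat the points of $X$ as extra generators of a single progression. Properness and both separation properties then follow from one condition: this progression has no short relation modulo $Q$. The difficulty is to recover $X$ and $P$ afterwards without increasing $\#X$ or the rank. We do this by stretching $P+Q$ first and comparing volumes (Lemma 4). This replaces all of snapping.

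The transfer to $\mathbb R^k$ is now routine, because it need not preserve the rank. We obtain the sharp rank afterwards, so the Freiman–Bilu theorem is not an input. Merging becomes a direct use of Hermite's inequality. The same proof works in $\mathbb Z$, so no transfer from $\mathbb R$ back to $\mathbb Z$ is needed.

The proof of Theorem 1 quotes three classical results.

- **Freiman's theorem** [F, R1]. A finite nonempty set $S$ in a torsion-free abelian group with $\#(S+S)\le K\#S$ lies in a translate of a progression of rank $r=O_K(1)$ with $N_1\cdots N_r=O_K(\#S)$.
- **Brunn–Minkowski.** Nonempty measurable $Y,Z\subset\mathbb R^k$ satisfy $|Y+Z|^{1/k}\ge|Y|^{1/k}+|Z|^{1/k}$.
- **Hermite's inequality** (see [LLL, §1]). A Euclidean lattice $\Gamma$ of rank $r$ has a basis with $\|b_1\|\cdots\|b_r\|=O_r(\det\Gamma)$.

We also use the elementary bound $\#(S+S')\ge\#S+\#S'-1$ for finite nonempty subsets of $\mathbb R^k$.

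Sections 2 and 3 contain the whole proof. Section 4 treats the stability theorems.

## 2. Four lemmas

A *box* of rank $r$ is a set $B=P+Q$, where $P$ is a progression of rank $r$ and $Q=-Q$ is a parallelotope of positive measure. The generators, the lengths and $Q$ are part of the data. Put
$$\operatorname{vol}B=N_1\cdots N_r|Q|,\qquad\text{so that}\qquad |B|\le\#P\,|Q|\le3^r\operatorname{vol}B.$$
The sumset $L\cdot B$ is the box with lengths $LN_i$ and parallelotope $LQ$.

Call $B$ *$T$-free* if, for $m\in\mathbb Z^r$,
$$\sum m_iv_i\in TQ\ \text{ and }\ |m_i|\le TN_i\text{ for all }i\quad\Longrightarrow\quad m=0.$$
Splitting the generators of a box into two groups writes it as $U+B$, with $U$ a progression and $B$ a box. Two facts are immediate from the definition.

**(F1)** In a $4$-free box, each point $\sum m_iv_i+q$ has unique *coordinates* $(m,q)$. If $y$, $z$ and $y+z$ lie in the box, their coordinates add.

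**(F2)** If $U+B$ is $4$-free, the sets $z+2\cdot B$ for $z\in U+U$ are pairwise disjoint.

**Lemma 1.** *If $|A+A|\le K|A|$, then $A$ lies in a box of rank $O_K(1)$ and volume $O_{k,K}(|A|)$.*

*Proof.* Take a compact $F\subset A$ with $|F|\ge|A|/2$. Since $F+F$ is compact, a small enough cube $Q=[-\rho/2,\rho/2]^k$ satisfies $|F+F+3Q|\le2K|A|$. Let $S=\rho\mathbb Z^k\cap(F+Q)$. Then $F\subset S+Q$ and $S+S+Q\subset F+F+3Q$, so
$$|A|/2\le\#S\,|Q|\le\#(S+S)\,|Q|\le2K|A|.$$
By Freiman's theorem for $S$, the set $F$ lies in a translate of a box $B$ of rank $O_K(1)$ and volume $O_K(|A|)$.

Now use Ruzsa's covering argument [R2]. Choose a maximal $Y\subset A$ for which the sets $y+F$ are disjoint. Then $\#Y\le2K$ and $A\subset Y+F-F\subset Y+2\cdot B$. Adjoin the points of $Y$ to $2\cdot B$ as generators of length $1$. ∎

Using a relation to lower the rank is classical [B], and absorbing the relation into $Q$ is the idea behind merging in [HK]. We work with the integer linear forms that vanish on the relation.

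**Lemma 2.** *Every box $B$ of rank $r$ lies in a $T$-free box of rank at most $r$ and volume $O_{k,r,T}(\operatorname{vol}B)$.*

*Proof.* Boxes of rank $0$ are $T$-free. So it suffices to put a box that is not $T$-free inside one of rank $r-1$ and volume $O_{k,r,T}(\operatorname{vol}B)$.

Suppose $q=\sum m_iv_i\in TQ$, with $m\ne0$ and $|m_i|\le TN_i$. Define
$$\mu=(m_i/N_i)_{i\le r},\qquad \lambda=T\sqrt r/\|\mu\|\ge1,\qquad \phi(y)=\sum y_iN_iv_i\quad(y\in\mathbb R^r).$$
Then $\phi(\mu)=q$.

Let $\Lambda=\prod N_i\mathbb Z$ and $\Gamma=\Lambda\cap\mu^\perp$. The form $\langle\mu,\cdot\rangle$ is integral on $\Lambda$. Hence $\Gamma$ has rank $r-1$, and $\Lambda$ consists of translates of $\Gamma$ in parallel hyperplanes at least $1/\|\mu\|$ apart. Thus $\det\Gamma\le\|\mu\|N_1\cdots N_r$. By Hermite's inequality, $\Gamma$ has a basis $b_1,\dots,b_{r-1}$ for which the positive integers $N_j'=\|b_j\|_1$ satisfy
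$$N_1'\cdots N_{r-1}'=O_{r,T}(N_1\cdots N_r/\lambda).\tag{1}$$

Let $(b_j^*)$ be the dual basis of $\mu^\perp$. A point of $P$ has the form $\phi(y)$ with $y\in[-1,1]^r$ and all $N_iy_i\in\mathbb Z$. Write
$$y=\sum_j\langle y,b_j\rangle b_j^*+\tau\mu.$$
Here $\langle y,b_j\rangle$ is an integer of absolute value at most $N_j'$, and $|\tau|\le\sqrt r/\|\mu\|=\lambda/T$. Choose $z\in\partial Q$ with $q\in[0,T]z$. Applying $\phi$ gives
$$P\subset P'+[-\lambda,\lambda]z,$$
where $P'$ has generators $\phi(b_j^*)$ and lengths $N_j'$.

Finally, write $Q=\sum_{j=1}^k[-1,1]w_j$, numbered so that the $w_1$-coefficient of $z$ is $\pm1$. Then
$$Q+[-\lambda,\lambda]z\subset Q':=[-2\lambda,2\lambda]z+\sum_{j\ge2}[-2,2]w_j,\qquad |Q'|=2^k\lambda|Q|.$$
So $B\subset P'+Q'$, and the factor $\lambda$ cancels against (1). ∎

Inequalities like the next one are proved by compression in [GT, HK, HKT]. We use the level-set method of Henstock and Macbeath [HM].

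**Lemma 3.** *Let $B=P+Q$ be a $4$-free box of rank $r$ with $P$ $n$-full, and let $D=k+r$. Nonempty measurable $Y,Z\subset B$ satisfy*
$$|Y+Z|\ge\big(|Y|^{1/D}+|Z|^{1/D}\big)^D-2^Dr|B|/n.$$

*Proof.* The claim is trivial if $Y$ or $Z$ is null. We induct on $r$, the case $r=0$ being Brunn–Minkowski.

Slice $B$ along one generator as $\bigsqcup_{|i|\le N}(iv+B')$, so that $|B|=(2N+1)|B'|$. Let $Y_i,Z_i$ be the corresponding slices of $Y,Z$, and put
$$a=\max|Y_i|,\qquad b=\max|Z_i|,\qquad c=\big(a^{1/(D-1)}+b^{1/(D-1)}\big)^{D-1}\le2^{D-1}|B|/n.$$
Let $E=2^{D-1}(r-1)|B'|/n$. For $|j|\le2N$, let $f(j)=|(Y+Z)\cap(jv+2\cdot B')|+E$.

Fix $0<s<1$. If $|Y_i|>sa$ and $|Z_j|>sb$, then $f(i+j)>sc$ by induction. Hence
$$\#\{j:f(j)>sc\}\ge\#\{i:|Y_i|>sa\}+\#\{j:|Z_j|>sb\}-1.$$
Integrate over $s$ and use (F2), followed by Hölder's inequality:
$$|Y+Z|+(4N+1)E+c\ \ge\ c\Big(\frac{|Y|}a+\frac{|Z|}b\Big)\ \ge\ \big(|Y|^{1/D}+|Z|^{1/D}\big)^D.$$
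Since $(4N+1)E+c\le2^Dr|B|/n$, we are done. ∎

The last lemma replaces snapping. It uses the fact that a long arithmetic progression in a free box has a small step, which is also used in [HKT, §2.2].

**Lemma 4 (stretching).** *Suppose $A\subset X+B$, where $\#X\le t$ and $B$ is a box of rank at most $e$ and volume at most $C|A|$. For every $T$ there are a $T$-free box $U+B'$ and a set $X'\subset U$ with*
$$A\subset X'+B',\qquad\#X'\le t,\qquad\operatorname{rank}B'\le e,\qquad\operatorname{vol}B'=O_{k,e,t,C,T}(|A|).$$

*Proof.* We may assume $T\ge4$. Let $L$ be a positive integer, to be chosen. Adjoin the points of $X$ to $L\cdot B$ as generators of length $1$, and apply Lemma 2. This gives a $T$-free box $B^*$ of rank at most $e+t$ that contains both $L\cdot B$ and $X+B$. It satisfies
$$\operatorname{vol}B^*\le C_1L^{k+e}|A|,$$
where $C_1=C_1(k,e,t,C,T)$ does not depend on $L$.

Let $N_i$ and $Q^*$ be the lengths and parallelotope of $B^*$. Split $B^*=U+B'$, putting into $U$ the generators with $N_i<L$. Let $s$ be the rank of $B'$.

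If $z\in B$, then $z,2z,\dots,Lz\in B^*$. By (F1), the coordinates of $z$ therefore satisfy
$$|m_i|\le N_i/L,\qquad q\in Q^*/L.\tag{2}$$
In particular, the $U$-coordinates of $z$ vanish. By (F1) again, for each $x\in X$, all points of $x+B$ have the same $U$-component $x'$. Thus $x+B\subset x'+B'$. Let $X'=\{x':x\in X\}$.

Counting the coordinates allowed by (2) gives
$$|A|/t\le|B|\le3^sL^{-k-s}\operatorname{vol}B^*\le3^{e+t}C_1L^{e-s}|A|.$$
Take $L$ to be the least integer greater than $3^{e+t}C_1t$. Then $s\le e$, and $\operatorname{vol}B'\le\operatorname{vol}B^*$ is bounded as required. ∎

## 3. Proof of Theorem 1

**Step 1: the rank.** In this step, implied constants depend only on $k$ and $d$. By Lemmas 1 and 2, $A$ lies in a $4$-free box $B^*$ of rank $R=O(1)$ and volume $O(|A|)$. Order its lengths as $N_1\ge\dots\ge N_R$. As in the Freiman–Bilu theorem, we show that at most $d$ of them are large.

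For $d<j\le R$, split $B^*=U+B$, where $B$ has the first $j$ generators. Put $A_u=A\cap(u+B)$ for $u\in U$, and let $A_{u_0}$ have the largest measure. The sets $A_u+A_{u_0}$ are disjoint by (F2). So Lemma 3 gives
$$|A+A|\ge\sum_{u\in U}2^{k+j}\Big(|A_u|-\frac{j|B|}{N_j}\Big)=2^{k+j}\Big(|A|-\frac{j|B^*|}{N_j}\Big).$$
Hence $2^{k+j}-2^{k+d+1}+\epsilon=O(1/N_j)$. It follows that $N_{d+1}=O(1/\epsilon)$, and that $N_j=O(1)$ for $j\ge d+2$.

Splitting off the generators after the $d$-th, if there are any, covers $A$ by $O(1/\epsilon)$ translates of a box of rank at most $d$ and volume $O(|A|)$.

**Step 2: fullness.** For $e=d,d-1,\dots$, we maintain a cover $A\subset X+B$ with
$$\operatorname{rank}B\le e,\qquad\#X=O_{k,d}(\epsilon^{-1}n_{e+1}\cdots n_d),$$
and with $\operatorname{vol}B/|A|$ bounded in terms of $k,d,\epsilon$ and the $\ell_i,n_i$ for $i>e$. Step 1 provides this cover for $e=d$.

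Apply Lemma 4 with $T=2\ell_e^2$, and rename its output $X,U,B$, with $B=P+Q$. If $P$ has rank $e$ and is $n_e$-full, stop. This always happens when $e=0$.

Otherwise, either $P$ has rank less than $e$, or some generator has $2N_i+1<n_e$. In the second case, delete that generator and replace $X$ by $X+\{mv_i:|m|\le N_i\}$. In both cases we have the required cover for $e-1$.

**Step 3: separation.** When we stop, items 2 and 3 hold, and $P$ is $n_e$-full of rank $e$. Moreover,
$$X\subset U\quad\text{and}\quad U+B\text{ is }2\ell_e^2\text{-free}.\tag{3}$$
In particular, $B$ is $2\ell_e$-free. This gives $\ell_e$-properness and item 5.

For item 4, suppose $x,x'\in\ell_e\cdot X$ and $x-x'\in\ell_ej\cdot(B/j)$, with $j\le\ell_e$. Then $j(x-x')$ lies in both $2\ell_e^2\cdot U$ and $\ell_e^2\cdot B$. By (3), it is zero. ∎

**Remark.** Take all $\ell_i=2$, and choose $n_d,\dots,n_1$ successively large. Then (3), (F2) and Lemma 3 give [HK, Proposition 2.3], the form in which the theorem is applied there.

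**The integers.** Interpret $k=0$ as the group $\mathbb Z$ with counting measure and $Q=\{0\}$. Everything above holds, with three adjustments.

- Lemma 1 is Freiman's theorem.
- The induction in Lemma 3 starts at $r=1$, with $\#(Y+Z)\ge\#Y+\#Z-1$.
- In Lemma 2 we have $q=0$ and keep $Q'=\{0\}$. The new generators are integers. Indeed, $\Lambda/\Gamma\cong\mathbb Z$, so $(b_j)$ extends to a basis of $\Lambda$. The $j$-th vector of the dual basis lies in $\prod N_i^{-1}\mathbb Z$ and differs from $b_j^*$ by a multiple of $\mu$, on which $\phi$ vanishes.

## 4. The stability theorems

We continue to allow $k=0$. Following [HK], call $A$ *$(d,C)$-non-degenerate* if $|X+P+Q|\ge C|A|$ whenever $A\subset X+P+Q$ with $\#X\le C$ and $P$ a $1$-proper progression of rank less than $d$. This is vacuous for $d=0$.

**Theorem 2.** *Let $D=k+d\ge1$, $0<\delta<1$ and $\beta>0$. Put $\ell=2^D\delta$ and $\theta=1-\delta$. There is $C=C(k,d,\delta,\beta)$ such that, for every $(d,C)$-non-degenerate $A$ with*
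$$|A+A|\le2^D(1+\delta)|A|=(2^D+\ell)|A|,$$
*there is a box $B$ of rank $d$ and volume at most $C|A|$ with the following properties.*

**(a)** *One translate of $B$ covers all but a fraction $\min\{(1+\beta)\delta,\ \delta^2+21\delta^3\}$ of $A$. For $d=0$ we may take $\beta=0$.*

**(b)** *$A$ is covered by $t$ translates of $B$, where:*

- *$t\le\ell+1$ if $\ell<1$ or $\ell<\min\{2^D/3,\ 0.41\cdot2^D-2\}$;*
- *$t\le\ell+5(4/3)^D/\theta$ in all cases;*
- *$t\le(1+o(1))(D+1)/(2\theta)$ as $\theta\to0$ with $D$ fixed.*

**(c)** *For each $\alpha>0$, all but a fraction $\alpha$ of $A$ is covered either by $\lceil12/\alpha^2\rceil$ translates of $B$, or by one translate of a box of rank at most $d+1$ and volume at most $C|A|$. A translate of the latter kind always covers a quarter of $A$.*

Part (a) contains Theorems 1.2 and 1.3 of [HK]. Part (c) contains Theorem 1.6 and Corollary 1.7, with $1/4$ in place of $1/30000$.

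Part (b) contains Theorem 1.4. There the first bound is proved for $\ell\le0.1\cdot2^D$, and for $\ell\le0.315\cdot2^D$ when $D\ge13$. The second has the larger error term $O(2^{2D/3}\theta^{-2/3})$, for $2^{-D/2}\le\theta\le0.9$. The third relies on the stability theorem of [HST], which we do not need. We do not revisit the other applications in [HK].

For (c) we quote **Freiman's $3k-4$ theorem** [F]: a finite set $S$ in a torsion-free abelian group with $\#(S+S)\le3\#S-4$ lies in an arithmetic progression of at most $2\#S$ terms.

### Reduction to a sequence

This reduction follows [HK]. Apply Theorem 1 with $\epsilon=2^D\theta$, all $\ell_i=2$, $n_d$ large and the other $n_i=1$. For large $C$, non-degeneracy forces $e=d$.

Put $A_i=A\cap(x_i+B)$ for $x_i\in X$. Discard the points with empty $A_i$, and number the rest so that $|A_1|\ge\dots\ge|A_t|$. Define
$$h_i=(|A_i|/|A_1|)^{1/D},\qquad V=\sum_i h_i^D=|A|/|A_1|.$$
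The bounds on $t$ and $|B|/|A|$ do not depend on $n_d$. So (F2) and Lemma 3 give
$$\sum_{z\in X+X}\ \max_{x_i+x_j=z}(h_i+h_j)^D\le2^D(1+\delta')V,\tag{4}$$
where $\delta'$ is as close to $\delta$ as we wish, and $\delta'=\delta$ if $d=0$.

We rename $\delta'$ as $\delta$, and redefine $\ell$ and $\theta$ accordingly. We prove the theorem with $\beta=0$ and with the constants $20,4$ in place of $21,5$. The stated bounds then follow by continuity and the integrality of $t$.

Keeping only the sums $x_1+x_i$ in (4), and using AM–GM, gives
$$\sum_i h_i^{D/2}\le2^{-D}\sum_i(1+h_i)^D\le(1+\delta)V.\tag{5}$$
For $2\le s\le2t$, put
$$H(s)=\max_{i+j=s}(h_i+h_j)^D,\qquad g(s)=H(s)-(2h_{\lceil s/2\rceil})^D\ge0.$$
The set $\{x_1,\dots,x_i\}+\{x_1,\dots,x_j\}$ has at least $i+j-1$ elements. So the $(s-1)$-th largest term in (4) is at least $H(s)$. Since $\sum_s(2h_{\lceil s/2\rceil})^D=2^D(2V-1)$, we obtain
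$$0\le\sum_s g(s)\le2^D(1-\theta V).\tag{6}$$
In particular, $1\le V\le1/\theta$.

### Proof of (a)

The fraction of $A$ outside $A_1$ is $\gamma=1-1/V\le\delta$. By (5), $1+\sqrt{V-1}\le(1+\delta)V$, that is, $\sqrt{\gamma(1-\gamma)}\le\delta+\gamma$. Squaring gives
$$\gamma\le\delta^2+2\delta\gamma+2\gamma^2\le\delta^2+4\delta\gamma.$$
Hence $\gamma\le5\delta^2$, and then $\gamma\le\delta^2+20\delta^3$. ∎

### Proof of (b)

*First bound.* Order $X$ lexicographically. The doubles $2x$ and the sums of consecutive elements are all distinct. If $t\ge2$, they contribute at least $2^DV+V$ to (4). So $\ell<1$ forces $t=1$.

In the other range $V\le3/2$, so $h_i^D\le1/2$ for $i\ge2$. The function $((1+h)^D-1)/h^D$ is non-increasing. By AM–GM, its value at $h^D=1/2$ is at least $\sqrt2\cdot2^D-2\ge2^D+\ell$. Thus (5) gives
$$(2^D+\ell)V\ge2^D+(t-1)+(2^D+\ell)(V-1),$$
which is $t\le\ell+1$.

*Second bound.* For $2\le s\le t+1$ we have $H(s)\ge1$, so $g(s)\ge1-\min\{1,2h_{\lceil s/2\rceil}\}^D$. Also $\min\{1,2h\}\le\frac23(1+h)$. Summing over these $s$ and using (5) and (6),
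$$t\le2^D(1-\theta V)+2(2/3)^D\sum_i(1+h_i)^D\le\ell+4(4/3)^D/\theta.$$

*Third bound.* We may assume $t\ge1/\theta$, so $t\to\infty$. We first show that $(h_i)$ is almost concave.

Put $\zeta=t^{-1/(3D)}$, and call $i$ *good* if $g(2i)\le\zeta^D$. By (6), at most $M=2^Dt^{1/3}$ indices are not good. If $i$ is good and $j+j'=2i$, then $h_j+h_{j'}\le2h_i+\zeta$.

Take indices $p<q$ with $q-p\ge\sqrt t$. Let $\psi$ be the affine function agreeing with $h$ at $p$ and $q$, and let $G=\max_{p\le i\le q}(\psi(i)-h_i)\ge0$. A good $i\in[p,q]$ is the midpoint of an endpoint and an index in $[p,q]$, so
$$\psi(i)-h_i\le(G+\zeta)/2.$$
This also holds for $i=q$. Every index in $[p,q]$ is at most $M$ steps before a good index in $[p,q]$ or before $q$. As $h$ is non-increasing and $|\psi'|\le1/\sqrt t$, we get $G\le(G+\zeta)/2+M/\sqrt t$. Hence $G=o(1)$, uniformly in $p$ and $q$.

Let $m=t-\lceil\sqrt t\rceil$ and $b=h_m$. Taking $[p,q]=[1,m]$ gives
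$$\frac Vt\ge\int_0^1(1-u+ub)^D\,du-o(1)\ge\frac{1+b^D}{D+1}-o(1).\tag{7}$$
Taking $[p,q]=[i,t]$ shows that $h_i-h_{i+1}=o(1)$ uniformly for $i<m$. Convexity and a Riemann sum therefore give
$$\sum_{i<m}g(2i+1)\ge2^{D-1}\sum_{i<m}Dh_{i+1}^{D-1}(h_i-h_{i+1})=2^{D-1}(1-b^D)-o(1).$$
By (6), $\theta V\le(1+b^D)/2+o(1)$. Together with (7), this gives $\theta t\le(D+1)/2+o(1)$. ∎

### Proof of (c)

We begin as in [HK]. For $0<u\le1$, let $S_u=\{x_i:h_i^D\ge u\}$. Then $\int_0^1\#S_u\,du=V$, and (4) gives $\int_0^1\#(S_u+S_u)\,du<2V$.

Let $S$ be the largest of the sets $S_u$ with $\#(S+S)\le3\#S-4$, or the empty set if there is none. Let $u_0$ be the largest $h_i^D$ with $x_i\notin S$, or $0$ if there is none. For $0<u\le u_0$ we have $\#(S_u+S_u)\ge3\#S_u-3$. Therefore
$$2V>\int_0^1(2\#S_u-1)\,du+\int_0^{u_0}(\#S_u-2)\,du,$$
and so
$$\sum_{x_i\notin S}h_i^D\le\int_0^{u_0}\#S_u\,du<1+2u_0\le3.$$
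By the $3k-4$ theorem, $S+B$ lies in a translate of a box of rank $d+1$ and volume at most $2t\operatorname{vol}B$. This translate misses at most a fraction $3/V$ of $A$, which settles the case $V\ge3/\alpha$.

If $V<3/\alpha$, let $m=\lceil12/\alpha^2\rceil$. By (5), $h_i^{D/2}\le2V/m$ for $i>m$. Using (5) again,
$$\sum_{i>m}h_i^D\le4V^2/m\le\alpha V.$$
So the first $m$ translates of $B$ suffice.

The last assertion holds because $\max\{1/V,\ 1-3/V\}\ge1/4$. ∎
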